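\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem*{problem}{Problem}
\newcommand{\Th}{\Theta}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\A}{\mathbf A}
\newcommand{\bX}{\mathbf X}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\dd}{\mathrm d}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}

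\title{On transfer inequalities in adelic Diophantine Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract --} Let $S$ be a finite set of places of a number field $K$, and let $\Th$ consist of one point in $K_v^n$ for each $v\in S$. We extend to $\Th$ the Going-up and Going-down inequalities of Schmidt and Laurent, for every weighting of the places. We then find the joint spectrum of the resulting exponents, for all dimensions and all weights at once. The same is done for arbitrary adelic systems of linear inequalities, and for simple algebraic groups. For points and for matrices, we also compute the Hausdorff dimension of every level set.

\section{Introduction and results.}

This note deals with homogeneous transfer when several places of a number field are involved. We begin with the real case. Let $n\ge1$, and let $\Th=(\theta_1,\dots,\theta_n)$ be a point of $\R^n\subset\mathbf P^n(\R)$ with $1,\theta_1,\dots,\theta_n$ linearly independent over $\Q$. For $0\le d\le n-1$, M.~Laurent \cite{Lau} defines $\om_d(\Th)$ as the supremum of the $\om$ such that $\dd(\Th,L)\le H(L)^{-1-\om}$ for infinitely many rational linear subvarieties $L$ of dimension $d$.

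\begin{theorem}[Schmidt, Laurent, Roy]
The values taken by $(\om_0(\Th),\dots,\om_{n-1}(\Th))$ are exactly the $n$-tuples in $[0,+\infty]^n$ such that
\begin{equation}\label{SL}
\om_0\ge\frac1n,\qquad
\frac{d\,\om_d}{\om_d+d+1}\le\om_{d-1}\le\frac{(n-d)\om_d-1}{n-d+1}\quad(1\le d\le n-1).
\end{equation}
\end{theorem}

The two-sided estimate is the main theorem of \cite{Lau}, which builds on Schmidt's work \cite{Sch}; see also \cite{BL}. It splits Khintchine's Transference Principle. The converse is due to D.~Roy \cite{RoyB}. Po\"els and Roy \cite{PR} have shown that the spectrum remains the same over a number field, at \emph{one} place.

Laurent also asked in \cite{Lau} for a similar splitting for systems of linear forms \cite{Dys}, and for adelic systems of linear inequalities \cite{Bur}. O.~German \cite{GerA,GerB} obtained such chains of inequalities for real systems over $\Q$. Here we treat the general adelic case, and we prove that our list of inequalities is complete.

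Let $K$ be a number field and $S$ a finite non-empty set of places of $K$. For any place $v$, put $n_v=[K_v:\Q_v]$ and let $|\ |_v$ be the module of $K_v$, so that the product formula holds. Let $\|\ \|_v$ be the maximum norm if $v$ is finite, and the $n_v$-th power of the Euclidean norm otherwise. From now on, a \emph{point} is a family $\Th=(\Th_v)_{v\in S}$ with $\Th_v\in K_v^n$. We call it \emph{independent} if each vector $\by_v=(1,\Th_v)$ has $K$-linearly independent coordinates. The letter $L$ stands for a linear subvariety of $\mathbf P^n$ defined over $K$, and $\bX$ for its Pl\"ucker coordinates. Put
\[
H(L)=\prod_v\|\bX\|_v,\qquad
\dd_v(\Th,L)=\frac{\|\by_v\wedge\bX\|_v}{\|\by_v\|_v\|\bX\|_v}\le1 .
\]
A \emph{weight} is a non-zero $t\in\R_{\ge0}^S$. We write $|t|=\sum t_v$.

\begin{definition}
For $0\le d\le n-1$, let $\om_d(\Th;t)$ be the supremum of the $\om$ such that, for arbitrarily large $Q$, some $L$ of dimension $d$ satisfies
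\[
H(L)\prod_{v\in S}\max\Big(1,\;Q^{(1+\om)t_v/|t|}\,\dd_v(\Th,L)\Big)\le Q .
\]
\end{definition}

This condition is a system of linear inequalities. For instance, suppose that $K=\Q$, $\infty\in S$ and $|t|=1$. Up to constant factors, it asks for a non-zero decomposable integer multivector $\bX$ with
\[
\|\bX\|_\infty\le Q,\qquad
\|\by_\infty\wedge\bX\|_\infty\le Q^{1-(1+\om)t_\infty},\qquad
\|\by_p\wedge\bX\|_p\le Q^{-(1+\om)t_p}
\]
for all primes $p\in S$. With two places or more, each point carries $n$ functions of $t$. Our main result describes the spectrum of these functions.

\begin{theorem}
Let $\om_0,\dots,\om_{n-1}$ be functions from the set of weights to $[0,+\infty]$, constant on rays. There exists a point $\Th$ with $\om_d(\Th;t)=\om_d(t)$ for all $d$ and all $t$, if and only if
\begin{itemize}
\item[\rm(i)] for each $t$, the numbers $\om_0(t),\dots,\om_{n-1}(t)$ satisfy \eqref{SL};
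\item[\rm(ii)] for each $d$, both $f_d(t)=|t|/(1+\om_d(t))$ and $|t|-f_d(t)$ are non-decreasing in each variable $t_v$.
\end{itemize}
In that case there exist independent points with these exponents, and they form a set of Hausdorff dimension
\begin{equation}\label{dimpt}
n\sum_{v\in S}n_v-\max_{0\le d<n}\ \max_{0\le t_v\le n_v}|t|\Big(n-d-\frac{n+1}{1+\om_d(t)}\Big).
\end{equation}
\end{theorem}

Hausdorff dimensions refer to the distance $|x-y|_v^{1/n_v}$ on $K_v$, and to the maximum distance on products. When $S$ has one element, (ii) is void and we recover Theorem~1. In the real case \eqref{dimpt} reads $\min_d\big(d+(n+1)/(1+\om_d)\big)$. This should be compared with Marnat's extension \cite{Mar} of the Jarn\'\i k--Besicovitch theorem to the intermediate exponents.

One may prefer to measure the approximation without weights, by a product of distances, as in the Subspace Theorem.

\begin{definition}
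Let $\Th$ be independent and let $I$ be a non-empty subset of $S$. Let $\om_d^I(\Th)$ be the supremum of the $\om$ such that infinitely many $L$ of dimension $d$ satisfy
\[
\prod_{v\in I}\dd_v(\Th,L)\le H(L)^{-1-\om}.
\]
\end{definition}

\begin{corollary}
A family $(\om_d^I)_{d,I}$ of elements of $[0,+\infty]$ is the family of exponents of an independent point, if and only if \eqref{SL} holds for each $I$, and
\begin{equation}\label{cover}
1+\om_d^I\le\sum_i x_i\,\big(1+\om_d^{I_i}\big)
\end{equation}
whenever the subsets $I_i$ and the numbers $x_i>0$ satisfy $\sum_{i:\,v\in I_i}x_i\ge1$ for all $v\in I$.
\end{corollary}

For $S=\{v,v'\}$, condition \eqref{cover} says that $1+\om_d^S$ lies between the maximum and the sum of $1+\om_d^{\{v\}}$ and $1+\om_d^{\{v'\}}$.

\begin{proof}
We first show that $\om_d^I(\Th)$ is the supremum of $\om_d(\Th;t)$ over the weights $t$ supported in $I$. For such a weight and for $\om>0$, the inequality of Definition~1 gives $H(L)\le Q$ and $0<H(L)\prod_{v\in I}\dd_v(\Th,L)\le Q^{-\om}$. Hence $\om_d^I(\Th)\ge\om_d(\Th;t)$. Conversely, take infinitely many $L$ as in Definition~2, with $\om>0$. Write $\dd_v(\Th,L)=e^{-\la t_v}$ for $v\in I$, where $t$ is supported in $I$ and $|t|=1$. Then $\la\to\infty$, and we may assume that $t$ tends to a limit $t^*$. Since
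\[
H(L)\prod_{v\in S}\max\big(1,e^{\la t_v^*}\dd_v(\Th,L)\big)\le e^{\la/(1+\om)+o(\la)},
\]
we have $\om_d(\Th;t^*)\ge\om$.

The necessity of \eqref{SL} now follows from Theorem~2. That of \eqref{cover} follows from $\prod_{v\in I}\dd_v\ge\prod_i(\prod_{v\in I_i}\dd_v)^{x_i}$.

For the converse, note that (i) can be written as
\begin{equation}\label{lin}
(n+1)f_0\le n|t|,\quad (n-d+1)f_d\le(n-d)f_{d-1},\quad (d+1)f_{d-1}\le df_d+|t| .
\end{equation}
Put $t(J)=\sum_{v\in J}t_v$ and define $f_d(t)=\max_J t(J)/(1+\om_d^J)$. Condition (ii) is clear. The inequalities \eqref{lin} hold for each $J$ separately, hence also for the maxima. Let $\Th$ be an independent point given by Theorem~2. Then $1+\om_d^I(\Th)$ is the supremum of $|t|$ over the $t\ge0$ supported in $I$ such that $t(J)\le1+\om_d^J$ for all $J$. By the duality theorem of linear programming, this is the least value of the right hand side of \eqref{cover}, namely $1+\om_d^I$. (This last step is the standard description of fractionally subadditive set functions, see \cite{Fei}.)
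\end{proof}

\noindent\textbf{Remark.} It is tempting to prescribe each distance separately. Let $\om_d^*(\Th;t)$ be the exponent defined as in Definition~2 by the conditions $\dd_v(\Th,L)\le H(L)^{-(1+\om)t_v/|t|}$, $v\in S$. We show in Section~6 that the Going-down inequality is false for these exponents, already for $n=2$ and two places of equal weight. We have not solved the following

\begin{problem}
Describe the values taken by $(\om_0^*(\Th;t),\dots,\om_{n-1}^*(\Th;t))$ when $S$ has at least two elements.
\end{problem}

We turn to general systems. Put $N=n+1$. Let $g=(g_v)_{v\in S}$ with $g_v\in\SL_N(K_v)$; the rows of $g_v$ are the linear forms of the system at $v$. Let $c=(c_{v,i})_{v\in S,\,0\le i\le n}$ be real numbers with $\sum_ic_{v,i}=0$ for each $v$. For a set $\mathbf i$ of $k$ indices, put $c_{v,\mathbf i}=\sum_{i\in\mathbf i}c_{v,i}$, and let
\[
\sigma_k(c)=\sum_{v\in S}\max_{\mathbf i}c_{v,\mathbf i}.
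\]
We use twisted heights, in the manner of \cite{ES}.

\begin{definition}
For $1\le k\le n$, let $\ga_k(g;c)$ be the supremum of the $\ga$ such that, for arbitrarily large $Q$, some $L$ of dimension $k-1$ satisfies
\[
\prod_{v\in S}\max_{\mathbf i}\Big(Q^{c_{v,\mathbf i}}\,|(g_v\bX)_{\mathbf i}|_v\Big)\prod_{v\notin S}\|\bX\|_v\le Q^{-\ga}.
\]
\end{definition}

These exponents are non-negative (Lemma~1 below), and positively homogeneous of degree one in $c$.

\begin{theorem}
Let $\cC$ be any closed cone in the space of the families $c$, for instance the whole space. Let $\ga_1,\dots,\ga_n:\cC\to\R_{\ge0}$ be positively homogeneous of degree one. There exists $g$ with $\ga_k(g;c)=\ga_k(c)$ for all $k$ and all $c\in\cC$, if and only if
\begin{gather}
\frac{N-k-1}{N-k}\,\ga_k\le\ga_{k+1}\le\frac{k+1}{k}\,\ga_k\qquad(1\le k\le n-1),\label{chain}\\
\ga_k(c)\le\ga_k(c')+\sigma_k(c'-c)\qquad(1\le k\le n;\ c,c'\in\cC).\label{lip}
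\end{gather}
\end{theorem}

By duality, $\ga_n(g;c)=\ga_1({}^tg^{-1};-c)$. Thus \eqref{chain} splits the transfer $\ga_1/n\le\ga_n\le n\ga_1$ between an adelic system and its dual, as requested in \cite{Lau}. For $K=\Q$ and $S=\{\infty\}$, the inequalities \eqref{chain} are German's, and they contain Dyson's theorem \cite{GerA,GerB}.

Matrices give the following special case. Fix integers $1\le l_v\le n$. Let $\cM$ be the space of families $\Th=(\Th_v)_{v\in S}$, where $\Th_v$ is an $(N-l_v)\times l_v$ matrix over $K_v$. Its Hausdorff dimension is $D=\sum n_vl_v(N-l_v)$. For $\Th\in\cM$ and $t\in\R_{\ge0}^S$, put
\[
u(\Th)_v=\begin{pmatrix}1_{l_v}&0\\-\Th_v&1_{N-l_v}\end{pmatrix},\qquad
c(t)_{v,i}=\begin{cases}t_v(l_v/N-1)&\text{if } i<l_v,\\ t_vl_v/N&\text{if } i\ge l_v.\end{cases}
\]

\begin{theorem}
Let $\ga_1,\dots,\ga_n$ satisfy the conditions of Theorem~3 on the cone $\cC$ formed by the $c(t)$. The set of $\Th\in\cM$ such that $\ga_k(u(\Th);c)=\ga_k(c)$ for all $k$ and all $c\in\cC$ is non-empty, and has Hausdorff dimension $D-\Delta$, where
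\[
\Delta=N\max\{\ga_k(c(t))\,;\ 1\le k\le n,\ 0\le t_v\le n_v\}.
\]
This remains true after removing countably many closed null sets from $\cM$.
\end{theorem}

The inequalities themselves follow quickly from reduction theory. The difficulty lies in the converse. The proofs in \cite{RoyB,PR} rest on Roy's description \cite{RoyA} of the successive minima of a one-parameter family of convex bodies, and no such description is available with several parameters (see \cite{GerB}). We argue instead by probability. We show that a random system having one prescribed approximation has, for all weights at once, no better approximations than those forced by \eqref{chain} and \eqref{lip}. Baire's theorem then allows us to impose infinitely many such approximations. The argument applies to simple groups in general, and we give it in that setting.

\section{Algebraic formulation.}

We express the exponents by means of diagonal orbits in an adelic quotient. See \cite{Sax} for this point of view at the real place. The facts on adelic groups used below are in \cite{Bor,God,PlRa}.

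Let $G$ be a simply connected, absolutely almost simple group over $K$, of $K$-rank $n\ge1$. Only $G=\SL_N$ is needed for Theorems~2--4. Fix a maximal $K$-split torus $T$, simple roots $\alpha_1,\dots,\alpha_n$, and a scalar product invariant under the Weyl group. Let $P_k$ be the standard maximal parabolic subgroup whose Levi factor has the simple roots $\alpha_j$, $j\ne k$. Choose a representation $V_k$ of $G$ over $K$, spanned by the orbit of a rational vector $e_k$ whose line has stabilizer $P_k$. Let $\chi_k$ be the character of $P_k$ on that line. We have $(\chi_k,\alpha_j)=0$ for $j\ne k$ and $(\chi_k,\alpha_k)>0$. Every weight of $T$ in $V_k$ is obtained from $\chi_k$ by subtracting positive roots. Put
\[
\rho_{jk}=(\chi_j,\chi_k)/(\chi_k,\chi_k).
\]
For $\SL_N$, we take $V_k=\Lambda^k(K^N)$, and $e_k$ is the wedge product of the first $k$ basis vectors. Then
\begin{equation}\label{rho}
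\rho_{jk}=\min\Big(\frac jk,\frac{N-j}{N-k}\Big),\qquad 2\sum_{j=1}^n\rho_{jk}=N .
\end{equation}

Let $\A$ be the ring of adeles of $K$ and put $\cX=G(\A)/G(K)$. We denote by $\vol$ the Haar measure giving mass $1$ to $\cX$. Fix a maximal compact subgroup $\cK=\prod\cK_v$ of $G(\A)$ for which the Iwasawa decomposition holds. Define norms on $V_k$ by means of a rational basis. Modifying finitely many of them, we may assume that they are invariant under $\cK$ and that $\prod\|e_k\|_v=1$. For $g\in G(\A)$, put
\[
h_k(g)=\sum_v\log\|g_ve_k\|_v,\qquad m_k(g)=\min_{\delta\in G(K)}h_k(g\delta).
\]
The minimum exists by Northcott's theorem, and $m_k$ is a continuous function on $\cX$. We call a variable element of $G(\A)$ \emph{bounded} when it stays in a fixed compact set. Left multiplication by a bounded element changes $h_k$ and $m_k$ by $O(1)$.

For $v\in S$, let $T_v$ be a maximal $K_v$-split torus of $G$. Let $c=(c_v)_{v\in S}$, where $c_v$ lies in the real vector space spanned by the cocharacters of $T_v$, and let $|c|$ be any norm. Choose $a(c)\in\prod_{v\in S}T_v(K_v)$ such that $\log|\chi(a(c)_v)|_v=\chi(c_v)+O(1)$ for each character $\chi$ of $T_v$. The elements $a(c)a(c')a(c+c')^{-1}$ are bounded. Put $\sigma_k(c)=\sum_{v\in S}\max\chi(c_v)$, the maximum being taken over the weights $\chi$ of $T_v$ in $V_k$. Then
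\begin{equation}\label{op}
h_k(a(c)g)\le h_k(g)+\sigma_k(c)+O(1).
\end{equation}
Finally, put
\[
\ga_k(g;c)=\limsup_{\la\to+\infty}\frac{-m_k(a(\la c)g)}{\la}.
\]
This number depends only on the projection of $g$ to $G_S=\prod_{v\in S}G(K_v)$. For $\SL_N$ and the diagonal torus, it is the exponent of Definition~3.

\begin{theorem}
Let $\cC$ be a closed cone, and let $\ga_1,\dots,\ga_n:\cC\to\R_{\ge0}$ be positively homogeneous of degree one. There exists $g\in G_S$ with $\ga_k(g;c)=\ga_k(c)$ for all $k$ and all $c\in\cC$, if and only if \eqref{lip} holds and
\begin{equation}\label{dynkin}
\ga_j\ge\rho_{jk}\,\ga_k\qquad(1\le j,k\le n).
\end{equation}
One may then choose $g$ outside any given countable union of closed null sets.
\end{theorem}

Let us prove the necessity at once. Fix an Archimedean place $w$ of $K$. Let $\mathfrak a$ be the real vector space spanned by the cocharacters of $T$. Embed it in the identity component of the real split part of $T(K_w)$ by the homomorphism $\xi\mapsto e^\xi$ for which $\log|\chi(e^\xi)|_w=\chi(\xi)$. Let $\mathfrak a^-$ be the cone where all the $\alpha_j$ are $\le0$. Reduction theory states that any $g\in G(\A)$ can be written
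\begin{equation}\label{red}
g=b\,e^\xi\delta,\qquad b\text{ bounded},\quad\xi\in\mathfrak a^-,\quad\delta\in G(K).
\end{equation}

\begin{lemma}
If $g$ is written as in \eqref{red}, then $m_k(g)=\chi_k(\xi)+O(1)$. Moreover $\rho_{jk}\ge0$, and
\[
m_k(g)\le O(1),\qquad m_j(g)\le\rho_{jk}\,m_k(g)+O(1).
\]
\end{lemma}

\begin{proof}
We may assume that $g=e^\xi$. Clearly $h_k(e^\xi)=\chi_k(\xi)$. For $\delta\in G(K)$, the vector $\delta e_k$ has a non-zero coordinate in a rational basis of weight vectors, say of weight $\chi$. The product formula gives $h_k(e^\xi\delta)\ge\chi(\xi)-O(1)$, and $\chi(\xi)\ge\chi_k(\xi)$ since $\xi\in\mathfrak a^-$. This proves the first assertion.

Recall that a linear combination of some simple roots, whose scalar product with each of them is non-negative, has non-negative coefficients. Applied to $\chi_k$, this gives $\chi_k(\xi)\le0$ and $\rho_{jk}\ge0$. The vector $\chi_j-\rho_{jk}\chi_k$ is orthogonal to $\chi_k$, so it is a combination of the $\alpha_i$ with $i\ne k$. Its scalar product with each of these is non-negative. Hence $\chi_j(\xi)\le\rho_{jk}\chi_k(\xi)$.
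\end{proof}

Thus the exponents $\ga_k(g;c)$ are non-negative and satisfy \eqref{dynkin}. They satisfy \eqref{lip} by \eqref{op}. The converse is proved in Sections~3 and~4.

\begin{proof}[Deduction of Theorems 2 and 3 from Theorems 4 and 5]
By \eqref{rho}, the inequalities \eqref{chain} are the cases $|j-k|=1$ of \eqref{dynkin}, and the other cases follow by iteration. This gives Theorem~3.

Now take $l_v=1$ for all $v$, and $k=d+1$. The matrix $u(\Th)_v$ sends $\by_v$ to the first basis vector. So the coordinates of $u(\Th)_v\bX$ whose index set does not contain $0$ form a vector of norm $\asymp\|\by_v\wedge\bX\|_v$. It follows that
\[
\|a(c(t))_v\,u(\Th)_v\bX\|_v\asymp e^{-(n-d)t_v/N}\,\|\bX\|_v\max\big(1,e^{t_v}\dd_v(\Th,L)\big),
\]
whence
\[
\ga_{d+1}(u(\Th);c(t))=\frac{n-d}{N}\,|t|-\frac{|t|}{1+\om_d(\Th;t)} .
\]
Substitute $\ga_{d+1}(c(t))=(n-d)|t|/N-f_d(t)$, with $f_d(0)=0$. The inequalities $\ga_1\ge0$ and \eqref{chain}, which force all $\ga_k$ to be non-negative, become \eqref{lin}, that is (i). Next, we have
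\[
\sigma_k\big(c(t')-c(t)\big)=\frac kN\sum_v(t_v'-t_v)^++\frac{N-k}N\sum_v(t_v-t_v')^+ .
\]
Hence \eqref{lip} becomes $f_d(t')\le f_d(t)+\sum_v(t_v'-t_v)^+$, which is equivalent to (ii). So (i) and (ii) are necessary. The points which are not independent form a countable union of closed null sets. The rest of Theorem~2 therefore follows from Theorem~4.
\end{proof}

\section{Random systems with one prescribed approximation.}

In this section we fix $k$. Write $P=P_k=MU$, where $U$ is the unipotent radical and $M$ is the Levi factor containing $T$. The letter $\eps$ denotes positive constants, which may change from line to line.

Let $\zeta\in\mathfrak a$ be defined by $\alpha_j(\zeta)=0$ for $j\ne k$ and $\chi_k(\zeta)=1$. Then $\chi_j(\zeta)=\rho_{jk}$ and $\alpha_k(\zeta)>0$. The elements $z_s=e^{s\zeta}$, $s\in\R$, commute with $M(\A)$. Let $P^1$ be the kernel of $|\chi_k|$ in $P(\A)$. Every $g\in G(\A)$ has the form $\kappa z_sp$ with $\kappa\in\cK$, $p\in P^1$ and $s=h_k(g)$. The quotient $P^1/P(K)$ carries a $P^1$-invariant probability measure $\mu$. We need two classical facts about it.

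The first is reduction theory for $M$, together with the exponential decay of the volume in a Siegel set. It says that $\mu$ is the law of a random coset
\begin{equation}\label{levi}
b\,e^\xi u\,P(K),
\end{equation}
where $b\in M(\A)$ is bounded, $\xi\in\mathfrak a$ satisfies $\mathrm{Prob}(|\xi|>\eta)\ll e^{-\eps\eta}$, and $u$ is independent of $(b,\xi)$ and uniformly distributed in a bounded fundamental domain for $U(\A)/U(K)$.

The second is the expression of the Haar measure in Iwasawa coordinates. Let $e^{N_ks}$ be the module of the conjugation by $z_s$ on $U(\A)$. We have $N_k>0$, and $N_k=N$ for $\SL_N$. For $F\ge0$ measurable on $G(\A)/P(K)$,
\begin{equation}\label{iwa}
\int_{\cX}\sum_{\delta\in G(K)/P(K)}F(x\delta)\,dx
=\mathrm{const}\int_{\cK}\int_{\R}\int F(\kappa z_sp)\,d\mu(p)\,e^{N_ks}ds\,d\kappa .
\end{equation}
Let $\cN_k(x,y)$ be the number of $\delta\in G(K)/P(K)$ with $h_k(x\delta)<y$. For fixed $y$, it is bounded on compact subsets of $\cX$. By \eqref{iwa}, there is a constant $C_k>0$ such that
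\begin{equation}\label{mean}
\vol\{x\in\cX\,;\ m_k(x)<y\}\le\int_{\cX}\cN_k(x,y)\,dx=C_ke^{N_ky}.
\end{equation}

The proof of the next lemma uses Margulis' method of thickening a horospherical orbit (see \cite{KM}).

\begin{lemma}
Let $p$ be random with law $\mu$.
\begin{itemize}
\item[\rm(a)] The law of $gp$ in $\cX$ tends weakly to $\vol$ as $h_k(g)\to+\infty$.
\item[\rm(b)] Uniformly for $g\in G(\A)$, $\eta\ge0$ and $1\le j\le n$, we have
\[
\mathrm{Prob}\Big(m_j(gp)<\rho_{jk}\min(0,h_k(g))-\eta\Big)\ll e^{-\eps\eta}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $\mu$ is invariant under $P^1$ and $\cK$ is compact, we may assume that $g=z_s$.

Let $P^-$ be the parabolic subgroup opposite to $P$. Let $H$ be the group of elements of $G(\A)$ whose component at $w$ lies in $P^-(K_w)$. For $s\ge0$, conjugation by $z_s$ does not expand $H$. More precisely, $z_sqz_s^{-1}$ is bounded when $q\in H$ is bounded, and it tends to $1$ with $q$, uniformly in $s\ge0$.

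Take independent random elements $q\in H$ and $u'\in U(K_w)$, with continuous compactly supported densities. The product map $H\times U(K_w)\to G(\A)$ is an open embedding, and $qu'$ has a bounded compactly supported density on $G(\A)$. Let $x$ be a random point of $\cX$, independent of $(q,u')$, whose law is invariant under $U(K_w)$. Then $qx$ has the same law as $qu'x$. Hence $qx$ has a density on $\cX$, and this density is bounded if $x$ stays in a compact set.

(a) By strong approximation, $G(K_w)G(K)$ is dense in $G(\A)$. So the only functions in $L^2(\cX)$ invariant under $G(K_w)$ are the constants. By the Howe--Moore theorem \cite{HM}, the flow $z_s$ is mixing on $\cX$. Since $qp$ has a density, the mean of $\phi(z_sqp)$ tends to $\int_{\cX}\phi$, for any continuous $\phi$ with compact support. If $q$ is confined to a small neighbourhood of $1$, then $\phi(z_sqp)-\phi(z_sp)$ is small, uniformly in $p$ and in $s\ge0$. This proves (a).

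(b) Write $p$ as in \eqref{levi}. Since $z_s$ commutes with $be^\xi$,
\[
m_j(z_sp)\ge m_j(z_su)-O(1+|\xi|).
\]
It therefore suffices to prove (b) with $u$ in place of $p$.

If $s\le0$, then $z_suz_s^{-1}$ is bounded and $s\zeta\in\mathfrak a^-$. Lemma~1 gives $m_j(z_su)=\rho_{jk}s+O(1)$.

If $s\ge0$, then $m_j(z_su)=m_j(z_squ)+O(1)$. The point $qu$ has a bounded density on $\cX$. The same bound holds for $z_squ$, since $z_s$ preserves $\vol$. By \eqref{mean} for the index $j$, the probability that $m_j(z_su)<-\eta$ is $\ll e^{-N_j\eta}$.
\end{proof}

\begin{lemma}
Let $\kappa$ be uniformly distributed in $\cK$. Uniformly in $c$ and $\eta\ge0$, we have
\[
\mathrm{Prob}\big(h_k(a(c)\kappa)<\sigma_k(c)-\eta\big)\ll e^{-\eps\eta}.
\]
\end{lemma}

\begin{proof}
For $v\in S$, fix a basis of $V_k\otimes K_v$ made of eigenvectors of $T_v$. Let $\ell_v$ be a coordinate form in that basis whose weight is maximal at $c_v$. Then
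\[
h_k(a(c)\kappa)\ge\sigma_k(c)+\sum_{v\in S}\log|\ell_v(\kappa_ve_k)|_v-O(1).
\]
The analytic function $\kappa_v\mapsto\ell_v(\kappa_ve_k)$ does not vanish identically on any non-empty open set $O\subset\cK_v$. Indeed $O\,P(K_v)$ is open in $G(K_v)$, hence Zariski dense, while the orbit of $e_k$ spans $V_k$. By the Weierstrass preparation theorem, $|\ell_v(\kappa_ve_k)|_v^{-\eps}$ is thus integrable on $\cK_v$ for small $\eps$. There are finitely many choices for the $\ell_v$, and Markov's inequality completes the proof.
\end{proof}

From now on, $\ga_1,\dots,\ga_n$ are functions on $\cC$ as in Theorem~5, satisfying \eqref{lip} and \eqref{dynkin}. Fix $c_0\in\cC$ and a real number $\beta<\ga_k(c_0)$. For $\la>0$, let $\nu_\la$ be the probability measure on $\cX$ with density
\begin{equation}\label{dens}
C_k^{-1}e^{N_k\la\beta}\,\cN_k\big(a(\la c_0)x,-\la\beta\big).
\end{equation}
It is carried by the open set where $m_k(a(\la c_0)x)<-\la\beta$.

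\begin{proposition}
The measure $\nu_\la$ tends weakly to $\vol$ as $\la\to\infty$. Uniformly for $\la>0$, $c\in\cC$, $\eta\ge0$ and $1\le j\le n$, we have
\begin{equation}\label{tail}
\nu_\la\{x\,;\ m_j(a(c)x)<-\rho_{jk}\ga_k(c)-\eta\}\ll e^{-\eps\eta}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{iwa}, $\nu_\la$ is the law of $x=a(\la c_0)^{-1}\kappa z_sp$. Here $\kappa$, $s$ and $p$ are independent, $\kappa$ is uniform in $\cK$, $p$ has law $\mu$, and $-\la\beta-s$ has the exponential law of parameter $N_k$. Thus $a(c)x=gp$, where
\[
g=a(c)a(\la c_0)^{-1}\kappa z_s
\]
is independent of $p$. We have $h_k(g)=h_k(a(c-\la c_0)\kappa)+s+O(1)$. By Lemma~3, outside an event of probability $\ll e^{-\eps\eta}$,
\[
h_k(g)\ge\sigma_k(c-\la c_0)-\la\beta-\eta\ge-\ga_k(c)+\la\big(\ga_k(c_0)-\beta\big)-\eta .
\]
The second inequality is \eqref{lip} for the pair $(\la c_0,c)$.

Taking $c=0$, we see that $h_k(g)$ tends to $+\infty$ in probability. The first assertion follows from Lemma~2(a). For any $c$, since $\ga_k(c)\ge0$, we get $\min(0,h_k(g))\ge-\ga_k(c)-\eta$ outside the same event. Lemma~2(b), applied conditionally on $g$, then gives \eqref{tail} with $(1+\rho_{jk})\eta$ in place of $\eta$ on the left. This suffices.
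\end{proof}

\section{Proof of Theorem 5.}

Let $\Lambda$ be a maximal subset of $\cC$ whose points are at mutual distances $\ge1$. The series $\sum_{c\in\Lambda}e^{-\eps\sqrt{|c|}}$ converges. For $R>0$, let $\cG$ be the closed set of all $x\in\cX$ such that
\begin{equation}\label{good}
m_j(a(c)x)\ge-\ga_j(c)-\sqrt{|c|}-R\qquad(1\le j\le n,\ c\in\Lambda).
\end{equation}
By \eqref{mean}, $\vol(\cG)$ tends to $1$ as $R\to\infty$. We fix a large $R$ such that, in each of the inequalities \eqref{good}, equality holds only on a null set. This excludes at most countably many values of $R$. Every point of $\cC$ lies within distance $1$ of $\Lambda$. So \eqref{lip} and \eqref{op} show that
\begin{equation}\label{upper}
\ga_j(x;c)\le\ga_j(c)\qquad(x\in\cG,\ c\in\cC,\ 1\le j\le n).
\end{equation}

Fix $k$, $c_0$ and $\beta$ as in Section~3. For $\tau>0$, let $\cB_\tau$ be the set of all $x\in\cX$ such that
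\[
m_j(a(c)x)<-\rho_{jk}\ga_k(c)-\sqrt{|c|}
\]
for some $j$ and some $c\in\Lambda$ with $|c|>\tau$. Summing \eqref{mean} and \eqref{tail}, we find that
\begin{equation}\label{bad}
\vol(\cB_\tau)+\sup_{\la>0}\nu_\la(\cB_\tau)\longrightarrow0\qquad(\tau\to\infty).
\end{equation}

\begin{lemma}
The restriction $\nu_\la|_{\cG}$ tends weakly to $\vol|_{\cG}$ as $\la\to\infty$.
\end{lemma}

\begin{proof}
Let $\cG_\tau$ be the set defined by the finitely many inequalities \eqref{good} with $|c|\le\tau$. Its boundary is null. So $\nu_\la|_{\cG_\tau}$ tends to $\vol|_{\cG_\tau}$, by the Proposition. The transfer inequalities \eqref{dynkin} show that $\cG_\tau\setminus\cG\subset\cB_\tau$. We conclude by \eqref{bad}.
\end{proof}

We now lift all these sets and densities to $G(\A)$, keeping the same names. Lemma~4 still holds for continuous test functions with compact support. Consider the open sets
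\[
E(k,c_0,\beta,i)=\{x\,;\ m_k(a(\la c_0)x)<-\la\beta\ \text{ for some }\la>i\}.
\]
Here $1\le k\le n$, the point $c_0$ runs through a countable dense subset of $\cC$, the number $\beta<\ga_k(c_0)$ is rational, and $i$ is a positive integer. Suppose that $x\in\cG$ lies in all these sets $E$. Then $\ga_k(x;c_0)\ge\ga_k(c_0)$ for all such $c_0$. Both sides are continuous in $c_0$, by \eqref{lip}. With \eqref{upper}, this gives $\ga_k(x;c)=\ga_k(c)$ on the whole of $\cC$.

Let $Y\subset\cG$ be the support of $\vol|_{\cG}$. It is a non-empty locally compact space. Let $O$ be an open set meeting $Y$, and let $E=E(k,c_0,\beta,i)$. By Lemma~4, we have $\nu_\la(O\cap\cG)>0$ for some $\la>i$. Now $\nu_\la$ is absolutely continuous and is carried by $E$. So $O\cap\cG\cap E$ has positive volume, and therefore meets $Y$. Thus $E\cap Y$ is open and dense in $Y$. The complement of a closed null set has the same property. By Baire's theorem, some point of $Y$ lies in all the sets $E$ and avoids countably many given closed null sets. Its projection to $G_S$ has the required properties. \qed

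\section{Proof of Theorem 4.}

Here $G=\SL_N$. Write $a_t=a(c(t))$. We choose $a_t$ scalar on each of the two diagonal blocks. Then $a_tu(Z)a_t^{-1}=u(Z')$, where $Z'_v$ is the product of $Z_v$ by a scalar of module $\asymp e^{t_v}$. We denote by $|\Th-\Th'|$ the distance on $\cM$. A ball of radius $e^{-r}$ has measure $\asymp e^{-Dr}$.

Let $\cQ$ be the group of elements of $G(\A)$ which are block upper triangular at each $v\in S$. The map $(q,\Th)\mapsto qu(\Th)$ identifies $\cQ\times\cM$ with an open subset of $G(\A)$ of full measure. On this subset, $\vol$ is the product of a left Haar measure of $\cQ$ by a Haar measure of $\cM$. For $x=qu(\Th)$ we write $\Th(x)=\Th$.

If $q\in\cQ$ is bounded, so is $a_tqa_t^{-1}$, uniformly in $t\ge0$. In particular $x$ and $u(\Th(x))$ have the same exponents on $\cC$. So Theorem~5 shows that the set in Theorem~4 is non-empty, even after removing the given null sets. Fix a non-empty relatively compact open subset $\cQ_0$ of $\cQ$.

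\medskip\noindent\emph{The upper bound.} Fix $k$, a vector $t$ with $0\le t_v\le n_v$, a number $\beta<\ga_k(c(t))$, and a ball of $\cM$. For a positive integer $\la$, let $A_\la$ be the set of $\Th$ in that ball with $m_k(a_{\la t}u(\Th))<-\la\beta$. Every point of our set in that ball belongs to infinitely many $A_\la$.

If $\Th'$ lies within $e^{-\la}$ of $\Th\in A_\la$, then $a_{\la t}u(\Th'-\Th)a_{\la t}^{-1}$ is bounded. Hence $m_k(a_{\la t}qu(\Th'))<-\la\beta+O(1)$ for all $q\in\cQ_0$. The projection $G(\A)\to\cX$ has bounded multiplicity on compact sets. So, by \eqref{mean}, the $e^{-\la}$-neighbourhood of $A_\la$ has measure $\ll e^{-N\la\beta}$. Thus $A_\la$ is covered by $\ll e^{\la(D-N\beta)}$ balls of radius $e^{-\la}$. The dimension is therefore at most $D-N\beta$, and hence at most $D-\Delta$.

\medskip\noindent\emph{The lower bound.} We need two lemmas.

\begin{lemma}
Let $B\subset G(\A)$ be compact. Uniformly for $g\in G(\A)$ and for measurable $F\ge0$ on $\cX$,
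\[
\int_BF(bg)\,db\ll\exp\Big(-2\sum_{j=1}^nm_j(g)\Big)\int_{\cX}F .
\]
\end{lemma}

\begin{proof}
The multiplicity of the map $b\mapsto bgG(K)$ on $B$ is at most the number of $\delta\in G(K)$ with $g\delta g^{-1}\in B^{-1}B$. Using \eqref{red} and enlarging $B$, we may assume that $g=e^\xi$, with $\xi_0\le\dots\le\xi_n$ of sum zero. The entry $\delta_{ij}\in K$ then lies in the product of a fixed compact subset of $\A$ by an idele of module $e^{\xi_j-\xi_i}$. This leaves $\ll\max(1,e^{\xi_j-\xi_i})$ choices for it. Finally, by Lemma~1,
\[
\sum_{i<j}(\xi_j-\xi_i)=-2\sum_{j=1}^n(\xi_0+\dots+\xi_{j-1})=-2\sum_{j=1}^nm_j(g)+O(1).\qedhere
\]
\end{proof}

Let $\Omega$ be the relatively compact open set of all $qu(\Th)$ with $q\in\cQ_0$ and $|\Th|<1$. We take $R$ so large that $\vol(\Omega\cap\cG)>0$.

\begin{lemma}
Fix $k$, $c_0$, $\beta$ and $\tau$. Uniformly for $\la>0$, $r\ge0$ and $x_0\in\Omega\setminus\cB_\tau$, we have
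\[
\nu_\la\{x\in\Omega\,;\ |\Th(x)-\Th(x_0)|\le e^{-r}\}\ll e^{-(D-\Delta)r+O(\sqrt r)} .
\]
\end{lemma}

\begin{proof}
Write $\la c_0=c(t)$ and $\Th_0=\Th(x_0)$. Put
\[
t''_v=n_vr,\qquad t'_v=\min(t_v,t''_v),\qquad g=a_{t'}u(\Th_0).
\]
Let $x=qu(\Th_0+Z)$ with $q\in\cQ_0$ and $|Z|\le e^{-r}$. Let $u(Z')$ and $u(Z'')$ be the conjugates of $u(Z)$ by $a_{t'}$ and by $a_{t''}$. Both are bounded. They differ only at places where $t_v=t'_v$, and at these places $a_{t-t'}$ is bounded. Hence the three elements
\[
a_tx,\qquad a_{t-t'}\,u(Z')\,g,\qquad a_{t-t'}\,q\,u(Z'')\,g
\]
differ by bounded left factors. So the density \eqref{dens} at $x$ is $\ll F(qu(Z'')g)$, where
\[
F(x')=e^{N\la\beta}\,\cN_k(a_{t-t'}x',-\la\beta+C)
\]
and $C$ is a constant. By \eqref{mean}, $\int_{\cX}F\ll1$. Moreover $dZ\asymp e^{-Dr}dZ''$, and $qu(Z'')$ stays in a fixed compact set. By Lemma~5, the measure to be estimated is
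\[
\ll e^{-Dr}\exp\Big(-2\sum_{j=1}^nm_j(g)\Big).
\]
Now approximate $c(t')$ by a point $c$ of $\Lambda$. If $|c|>\tau$ we use $x_0\notin\cB_\tau$, and otherwise we use the fact that $x_0$ is bounded. In both cases
\[
m_j(g)=m_j(a_{t'}x_0)+O(1)\ge-\rho_{jk}\ga_k(c(t'))-O(1+\sqrt r).
\]
By \eqref{rho}, we have $2\sum_j\rho_{jk}\ga_k(c(t'))=N\ga_k(c(t'))\le\Delta r$. The lemma follows.
\end{proof}

We may assume that $D-\Delta>0$. Fix $0<s<D-\Delta$. For a measure $\pi$ on $\overline\Omega$, put
\[
I(\pi)=\iint|\Th(x)-\Th(x')|^{-s}\,d\pi(x)\,d\pi(x').
\]
We repeat the argument of Section~4 in a space of measures. The use of approximating measures with uniformly bounded energy follows an idea of Persson and Reeve \cite{PeRe}.

Since $s<D$, the energy of $\vol|_\Omega$ is finite. Let $\cP_0$ be the set of probability measures $\pi=\phi\,\vol|_{\cG}$, with $\phi\ge0$ bounded and zero outside $\Omega$, such that $I(\pi)<I_0$. The constant $I_0$ is chosen so that $\cP_0$ is non-empty. Let $\cP$ be the weak closure of $\cP_0$ among the probability measures on $\overline\Omega\cap\cG$. It is a compact metrizable space, and $I\le I_0$ on $\cP$ by lower semicontinuity.

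We claim that, for each set $E=E(k,c_0,\beta,i)$, the elements of $\cP_0$ carried by $E$ are dense in $\cP$. By Lusin's theorem and dominated convergence, it suffices to approximate a measure $\pi=\phi\,\vol|_{\cG}$ of $\cP_0$ for which $\phi$ is continuous with compact support in $\Omega$. For $\la>i$, put
\[
\pi_\la=\phi\,\nu_\la|_{\cG},\qquad\pi_{\la,\tau}=\phi\,\nu_\la|_{\cG\setminus\cB_\tau}.
\]
These measures have bounded densities and are carried by $E$. By Lemma~4, $\pi_\la$ tends to $\pi$. By \eqref{bad}, the mass of $\pi_\la-\pi_{\la,\tau}$ tends to $0$ as $\tau\to\infty$, uniformly in $\la$.

Fix $\tau$ and a positive integer $r_0$. By Lemma~6, the pairs with $|\Th(x)-\Th(x')|\le e^{-r_0}$ contribute to $I(\pi_{\la,\tau})$ an amount
\[
\ll\sum_{r\ge r_0}e^{(s-D+\Delta)r+O(\sqrt r)},
\]
uniformly in $\la$. The other pairs contribute at most the integral, against $\pi_\la\otimes\pi_\la$, of the continuous function $\min(e^{sr_0},|\Th(x)-\Th(x')|^{-s})$. As $\la\to\infty$, this integral has a limit $\le I(\pi)$. Letting $r_0$ tend to infinity, we obtain
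\[
\limsup_{\la\to\infty}I(\pi_{\la,\tau})\le I(\pi)<I_0 .
\]
Choose first $\tau$ and then $\la$ large. After normalization, $\pi_{\la,\tau}$ belongs to $\cP_0$ and is as close to $\pi$ as we wish. This proves the claim.

It follows that $\{\pi\in\cP\,;\ \pi(E)>1-1/l\}$ is open and dense in $\cP$, for each $E$ and each positive integer $l$. The same holds with $E$ replaced by the complement of a closed null set. By Baire's theorem, some $\pi\in\cP$ gives full mass to all these open sets. Their intersection with $\overline\Omega\cap\cG$ contains a compact set of positive $\pi$-measure. The image of this compact set in $\cM$ carries a non-zero measure of finite $s$-energy, so its dimension is at least $s$. By Section~4, it is contained in the set of Theorem~4. We conclude by letting $s$ tend to $D-\Delta$. \qed

\section{A counterexample for separate distances.}

We justify the Remark of Section~1. Take $K=\Q$, $S=\{\infty,p\}$, $n=2$ and $t=(1,1)$. We construct an independent point with
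\[
\om_0^*(\Th;t)\le\frac12\quad\text{and}\quad\om_1^*(\Th;t)\ge3,
\]
whereas the Going-down inequality would give $\om_0^*(\Th;t)\ge3/5$.

Roy \cite{RoyA}, \cite[\S4]{RoyB} has shown that every generalized $3$-system agrees, up to a bounded error, with the logarithms of the successive minima of the bodies $\{|\bx|\le1,\ |\bx\cdot\by_\infty|\le e^{-q}\}$, for some real point. Consider a system in which the third component rises alone, then the first two rise together until they meet it, and so on. We choose the lengths of these phases so that the ratio of the first component to $q$ has lower limit $0$. We obtain an independent real point $\Th_\infty$ with $\om_0(\Th_\infty)=+\infty$. By Mahler's duality, the last two minima of each body
\[
\{|\bx|\le X,\ |\bx\wedge\by_\infty|\le X'\},\qquad X'\le X,
\]
are comparable. Such a body contains $\ll1+XX'^2$ primitive points. Indeed it contains at most two if its second minimum exceeds $1$, and otherwise all its minima are $\ll1$.

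Let $\beta>3/4$. It follows that there are $\ll1+X^{3-2\beta}$ rational points $L$ with $X/2<H(L)\le X$ and $\dd_\infty(\Th,L)\le H(L)^{-\beta}$. For each of them, the set of $\Th_p\in\mathbf Z_p^2$ with $\dd_p(\Th,L)\le H(L)^{-\beta}$ has measure $\ll X^{-2\beta}$. We sum over the powers $X$ of $2$ and apply the Borel--Cantelli lemma. This gives $\om_0^*(\Th;t)\le1/2$ for almost all $\Th_p$. Fix such a $\Th_p$, for which $\Th$ is independent.

Let $0<\eps<1$. For arbitrarily large $Q$, there is a primitive point $\bx$ of norm $\le Q^\eps$ at real distance $Q^{-2}$ from $\Th_\infty$. The integer linear forms $\ell$ with $\ell(\bx)=0$ and $|\ell(\by_p)|_p\le Q^{-2}$ make up a lattice of rank two and determinant $\ll Q^{2+\eps}$. By Minkowski's theorem, it contains a non-zero form $\ell$ of norm $\ll Q^{1+\eps}$. The line $L$ with equation $\ell=0$ passes through $\bx$, and satisfies
\[
H(L)\ll Q^{1+\eps},\qquad 0<H(L)\,\dd_v(\Th,L)\ll Q^{-1+\eps}\quad(v=\infty,p).
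\]
We thus obtain infinitely many lines with $\dd_v(\Th,L)\ll H(L)^{-2/(1+\eps)}$ at both places. Hence $\om_1^*(\Th;t)\ge3$. \qed

\end{document}
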